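\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\sg}{\operatorname{sg}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Mg}{\operatorname{Mg}}
\newcommand{\Mn}{\operatorname{Mn}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bfz}{{\mathbb{Z}}}
\newcommand{\bfc}{{\mathbb{C}}}
\newcommand{\bfq}{{\mathbb{Q}}}
\newcommand{\bfr}{{\mathbb{R}}}

\begin{document}

\title[Canonical contact structures via contact elements]
{Canonical contact structures of small Seifert fibred links via contact elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bhupal and Ozbagci found Legendrian surgery diagrams for the canonical contact
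structures of small Seifert fibred links of rational singularities. They also
proved that the Milnor genus and norm can exceed the support genus and norm by
arbitrary amounts. We give a short proof of both theorems, based on an explicit
linear path of contact forms. It needs no classification of contact structures
on the links and no Floer homology.
\end{abstract}

\maketitle

\section{Introduction}

The complex tangencies to the link $Y$ of a normal complex surface singularity
form its canonical contact structure $\xi_{can}$. By \cite{cnp}, the oriented
manifold $Y$ determines $\xi_{can}$ up to isomorphism, and $\xi_{can}$ is
supported by every Milnor open book. These are the open books given by $\arg f$,
where the holomorphic germ $f$ vanishes at the singular point and has an
isolated singularity there. A contact manifold isomorphic to some
$(Y,\xi_{can})$ is called Milnor fillable.

For $e_0\in\bfz$ and $r_j\in(0,1)\cap\bfq$, write $Y(e_0;r_1,r_2,r_3)$ for the
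result of $e_0$-surgery on an unknot and $(-1/r_j)$-surgery on three of its
meridians. Expanding the numbers $-1/r_j$ as continued fractions with entries at
most $-2$ presents this manifold by a star-shaped plumbing tree. Bhupal and
Ozbagci \cite{bo} proved two main theorems. The first says that if such a
manifold is the link of a rational singularity, then $\xi_{can}$ is obtained by
Legendrian surgery on the unknots of the tree, with all zigzags on one side
(Theorem~\ref{diagram} below).

Following \cite{eo2}, let $\sg(\xi)$ be the least genus, and $\sn(\xi)$ the
least value of $-\chi$, among the pages of open books supporting $\xi$. Let
$\Mg(\xi_{can})$ and $\Mn(\xi_{can})$ be the same minima taken over the Milnor
open books of all singularities with the given link. The second theorem of
\cite{bo} says that $\Mg-\sg$ and $\Mn-\sn$ can be made arbitrarily large at the
same time (Theorem~\ref{gap} below).

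Both proofs in \cite{bo} go through the classification of tight contact
structures on the link. This is due to Wu \cite{wu} for $e_0\le-3$, and to
Ghiggini \cite{gh} for Heegaard Floer $L$-spaces with $e_0=-2$. The second proof
also uses the determination of minimal Milnor open books in \cite{ab}. Cavallo
and Matkovi\v{c} \cite{cm} have since classified the fillable structures on all
negative definite Seifert spaces, using Floer homology. In \cite{bo2} the
surgery description is stated for general trees and is derived from the Stein
deformation of the resolution given by \cite{bd}. That argument needs a
Weinstein handle decomposition of the deformed resolution whose attaching link
is the plumbing link. It refers for this to Eliashberg's theorem, which, as far
as we can see, does not prescribe the attaching link of a given Stein structure.

Here we find the surgery link directly. The weighted homogeneous singularity
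with link $Y(e_0;r_1,r_2,r_3)$ has a base coordinate $z$ and a fibre coordinate
$w$, and the form $w\,dz$ is holomorphic on its smooth part when $e_0\le-2$.
Adding any real multiple of $\re(w\,dz)$ to the invariant contact form of the
link gives another contact form. For a large multiple we see the space of
contact elements of the plane, which is part of the standard $S^3$, together
with four solid tori. So $\xi_{can}$ comes from surgery on one fixed Legendrian
link with four components. This gives the diagram and the upper bounds for $\sg$
and $\sn$. We then choose examples, different from those of \cite{bo}, for which
the lower bounds follow from the Riemann--Hurwitz formula. The only
classification of tight structures that we use is the one on a solid torus,
which is also an ingredient of \cite{wu} and \cite{gh}.

The closest earlier work is that of Massot \cite{ma} and Stenhede \cite{st}.
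Massot used convex surfaces to put contact structures of negative twisting
number on Seifert manifolds in a normal form away from finitely many fibres.
Stenhede combined this with surgery on a fibre of the space of contact elements
to show that Boothby--Wang structures over surfaces of positive genus have
support genus one. His result already makes $\Mg-\sg$ unbounded, but it does not
address the norm. Our upper bound follows the same plan, with a formula in place
of the convex surface argument. The formula is a version of Cartan's structure
equations (compare \cite{gg}), and the passage between tangent and transverse
contact structures on circle bundles appears in \cite{gi2}.

\section{Legendrian surgery and open books}\label{background}

Contact structures are positive and cooriented, and diffeomorphisms of
$3$-manifolds preserve orientation. Legendrian surgery is surgery with framing
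$\tb-1$. Canonical contact structures, and those obtained by Legendrian surgery
from $(S^3,\xi_{st})$, are symplectically fillable and hence tight \cite{el}.

Let $\xi$ be a contact structure on a solid torus $V$, with a given nowhere zero
section along $\partial V$. We write $e(\xi|V)\in H_1(V;\bfz)$ for the
Poincar\'e dual of the relative Euler class.

\begin{Thm}[{Giroux \cite{gi1}, Honda \cite[Theorem 2.3 and Section 4]{ho}}]
\label{torus}
Suppose that two tight contact structures on a solid torus agree near the
boundary, and that the boundary is convex with two dividing curves. If their
relative Euler classes are equal, then they are isotopic relative to the
boundary.
\end{Thm}

Suppose that Legendrian surgery on an oriented link $\Lambda$ inside a solid
torus $N\subset S^3$ turns $(N,\xi_{st})$ into a solid torus $(V,\xi)$. Relative
to a nowhere zero section of $\xi_{st}$ on $S^3$, we have
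\begin{equation}\label{euler}
e(\xi|V)=\sum_{U}\rot(U)\,\mu_U ,
\end{equation}
where $U$ runs over the components of $\Lambda$ and $\mu_U$ is the class of the
positive meridian of $U$. Indeed, $\rot(U)\mu_U$ is the obstruction to extending
the section over the solid torus glued in along $U$
\cite[Proposition 2.3]{go}.

We also need three standard facts about open books; see \cite{et2} and
\cite[Lemma 3.3]{et1}.
\begin{itemize}
\item[(a)] Any Legendrian link lies on a page of a supporting open book, with
page framing equal to contact framing. The page can be taken to be the ribbon of
a Legendrian graph containing the link.
\item[(b)] Zigzags of either sign can then be added to the link, keeping it on a
page. Each zigzag costs one positive stabilization of the open book, which
preserves the genus and lowers $\chi$ by one.
\item[(c)] Legendrian surgery on knots lying on pages multiplies the monodromy by
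right-handed Dehn twists and leaves the page unchanged.
\end{itemize}

\section{Legendrian meridians and contact elements}\label{elements}

Let $S^3$ be the unit sphere in $\bfr^2\times\bfr^2$, with
$\xi_{st}=\ker(y\cdot dx-x\cdot dy)$. The circles $L_0=\{y=0\}$ and $F=\{x=0\}$
form the standard Legendrian Hopf link, and both have $\tb=-1$ and $\rot=0$.
Adding a \emph{standard meridian} to a Legendrian knot means taking the
connected sum with this link along $L_0$. In a front, the meridian is a small
unknot with two cusps which clasps the knot.

The space of cooriented contact elements of the plane is $\bfc\times S^1$ with
the contact form
$$\lambda=\re(e^{i\theta}dz).$$
Its fibres $\{z\}\times S^1$ are Legendrian. Any embedding of the plane in
itself lifts to a contact embedding which takes fibres to fibres. The first
assertion of the next lemma is well known (compare \cite{dg}).

\begin{Lem}\label{fibres}
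The complement of $L_0$ is contactomorphic to $(\bfc\times S^1,\ker\lambda)$.
The link formed by $L_0$ and three standard meridians is Legendrian isotopic to
the union of $L_0$ and three fibres.
\end{Lem}

\begin{proof}
Identify $\bfr^2$ with $\bfc$. On $S^3\setminus L_0$ define real coordinates
$\theta,A,B$ and a complex function $z$ by
$$\frac{y}{|y|}=e^{-i\theta},\qquad \frac{x}{|y|}=(A+iB)e^{-i\theta},\qquad
z=(A+2iB)e^{-i\theta}.$$
Then $(z,\theta)$ is a diffeomorphism onto $\bfc\times S^1$, the circle $F$ is
the fibre over $0$, and
$$y\cdot dx-x\cdot dy=|y|^2(dA+2B\,d\theta)=|y|^2\lambda .$$

The holomorphic automorphisms of the unit ball of $\bfc^2$ which preserve the
real disc $\{y=0\}$ preserve $\xi_{st}$ and $L_0$. Their hyperbolic
one-parameter subgroups shrink $F$ towards any given point of $L_0$. In this way
we obtain standard meridians $F_1,F_2,F_3$ near three equally spaced points of
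$L_0$, each of which is Legendrian isotopic in $\bfc\times S^1$ to a fibre. It
remains to make the three isotopies disjoint.

The angle between $x$ and $z$ is less than $\pi/6$, since it is acute with
tangent $|AB|/(A^2+2B^2)$. So the $F_j$ project into disjoint open convex
sectors $S_j\subset\bfc$. Choose a diffeomorphism $\bfc\to S_j$ which is the
identity near the projection of $F_j$. Its lift carries the isotopy of $F_j$ to
an isotopy from $F_j$ to a fibre which stays in $S_j\times S^1$.
\end{proof}

Fix any three distinct fibres $L_j=\{z_j\}\times S^1$, $j=1,2,3$, oriented by
$\theta$. Orient $L_0$ as the boundary of $\bfc\times\{0\}$, so that it has
linking number $+1$ with every fibre. Take disjoint round discs $D_j$ centred at
the $z_j$, inside a large round disc $D_0$ centred at $z_0=0$, and put
$$M=\bigl(D_0\setminus\operatorname{int}(D_1\cup D_2\cup D_3)\bigr)\times S^1 .$$
Then $S^3=M\cup N_0\cup\dots\cup N_3$, where $N_j$ is a tubular neighbourhood of
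$L_j$. For $j\geq1$ the meridian of $L_j$ is $\partial D_j\times\{0\}$ and its
Seifert longitude is a fibre. For $j=0$ these roles are exchanged.

The radial vector field centred at $z_j$ rescales $\lambda$, so $\partial N_j$
is convex. Its dividing set $\{\re(e^{i\theta}(z-z_j))=0\}$ consists of two
curves. Since $\bfc\times S^1$ deformation retracts to $F$ and $\rot(F)=0$, the
section $\partial_\theta$ of $\xi_{st}|M$ extends to a nowhere zero section over
$S^3$. All relative Euler classes below refer to this section.

\section{A deformation of the canonical contact structure}

In this section $Y=Y(e_0;r_1,r_2,r_3)$, where
\begin{equation}\label{hyp}
e_0\le-2\qquad\text{and}\qquad e_0+r_1+r_2+r_3<0 .
\end{equation}
Write $r_j=q_j/p_j$ in lowest terms, and set $(p_0,q_0)=(-e_0,1)$. Then
$Y=M\cup V_0\cup\dots\cup V_3$, where $V_j$ is the solid torus obtained from
$N_j$ by $(-p_j/q_j)$-surgery on $L_j$. Orient the core $C_j$ of $V_j$ so that
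the positive meridian of $L_j$ is homologous to $q_j[C_j]$.

\begin{Prop}\label{normal}
The manifold $Y$ is a singularity link. Its canonical contact structure is
isomorphic to a contact structure $\xi$ which equals $\xi_{st}$ near $M$ and
satisfies
$$e(\xi|V_j)=(1-p_j+q_j)[C_j],\qquad j=0,1,2,3 .$$
\end{Prop}

\begin{proof}
\emph{The singularity.} Start with
$(\bfc\setminus\{z_1,z_2,z_3\})\times\bfc^*$, with coordinates $(z,w)$. Attach
four charts with coordinates $(\zeta,\omega)$, where $|\zeta|$ is small and
$\omega\neq0$, by
\begin{equation}\label{charts}
(z,w)=(\zeta^{-1},\ \omega\zeta^{p_0})\quad(j=0),\qquad
(z,w)=(z_j+\zeta^{p_j},\ \omega\zeta^{-q_j})\quad(j\ge1).
\end{equation}
For $j\ge1$ the chart is taken modulo the free action
$(\zeta,\omega)\mapsto(\kappa\zeta,\kappa^{q_j}\omega)$ of the $p_j$-th roots of
unity. The resulting complex surface $X^*$ is the complement of the zero section
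in an orbifold line bundle of degree $e_0+r_1+r_2+r_3$. As this degree is
negative, $X^*=X\setminus\{0\}$ for a normal affine surface $X\subset\bfc^N$, on
which scaling of $w$ acts diagonally with positive weights \cite{pi}.

A round sphere about $0$ meets each orbit of $\bfr_{>0}$ once, transversally. So
the link is $X^*/\bfr_{>0}$, and it contains $M$, with $\theta=\arg w$. By
\eqref{charts}, the rest of the link consists of four solid tori with meridian
discs $\{\arg\omega=\text{const}\}$. The boundary of the $j$-th disc is $p_j$
meridians of $L_j$ minus $q_j$ longitudes. Hence the link is $Y$. The core $C_j$
is the circle $\{\zeta=0\}$, oriented by $\arg\omega$.

\emph{The path of contact forms.} Let $R$ be the generator of the circle action
on $Y$, so that $R=\partial_\theta$ on $M$. It preserves $\xi_{can}$, and is
positively transverse to it because the weights are positive. Let $\psi$ be the
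contact form for $\xi_{can}$ with $\psi(R)=1$. It is invariant, so
$\iota_Rd\psi=0$.

Consider $\eta=w\,dz$. In the $j$-th chart,
\begin{equation}\label{eta}
\eta=(\text{nonzero constant})\cdot\omega\,\zeta^{\,p_j-q_j-1}\,d\zeta .
\end{equation}
Since $p_j>q_j$, the form $\eta$ is holomorphic on $X^*$. Restrict it to $Y$ and
write $\eta=\eta_1+i\eta_2$ with $\eta_1,\eta_2$ real. We have $\eta(R)=0$ and
$\iota_Rd\eta=\mathcal L_R\eta=i\eta$. Also $d\eta$ vanishes on the complex
lines $\xi_{can}$, being of type $(2,0)$. Therefore
$$d\eta=i\,\psi\wedge\eta,\qquad\text{and so}\qquad d\eta_1=-\psi\wedge\eta_2 .$$
It follows that $\psi\wedge d\eta_1=0$. Moreover $\eta_1\wedge d\psi=0$, because
this $3$-form is annihilated by $R$. For real constants $a$ and $b$ we obtain
\begin{equation}\label{key}
(a\psi+b\eta_1)\wedge d(a\psi+b\eta_1)
=a^2\,\psi\wedge d\psi+b^2\,\psi\wedge\eta_1\wedge\eta_2 .
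\end{equation}
Since $\eta$ is complex linear on $\xi_{can}$, the form
$\psi\wedge\eta_1\wedge\eta_2$ is nonnegative, and it is positive away from the
cores $C_j$. Thus $a\psi+b\eta_1$ is a contact form on $Y$ whenever $a>0$, and
$\eta_1=|w|\lambda$ is a positive contact form away from the cores.

Choose $\rho\colon Y\to[0,1]$ equal to $0$ near $M$ and to $1$ near the cores.
For small $\varepsilon>0$ the two paths
$$\varepsilon\psi+t\eta_1\qquad\text{and}\qquad
\varepsilon(1-t+t\rho)\psi+\eta_1,\qquad 0\le t\le1,$$
consist of contact forms. For the first path, and for the second near the cores,
this follows from \eqref{key}. On the remaining compact set the second path is
$C^1$-close to the contact form $\eta_1$. By Gray's theorem, $\xi_{can}$ is
isotopic to
$$\xi=\ker(\varepsilon\rho\psi+\eta_1),$$
which equals $\ker\lambda=\xi_{st}$ near $M$.

\emph{The Euler classes.} Away from the cores, define a vector field $v$ by
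$\psi(v)=0$ and $\eta(v)=i$. It is a nowhere zero section of $\xi$. On $M$ it is
everywhere independent of $\partial_\theta$, and hence homotopic to it. Near
$C_j$ the planes $\xi$ are positively transverse to $R$, so $d\zeta$ is an
oriented trivialization of $\xi$ along a small meridian disc. By \eqref{eta},
$d\zeta(v)$ has winding number $1-p_j+q_j$ about the centre of this disc. This
is the stated Euler class.
\end{proof}

\begin{Cor}\label{recognize}
For $j=0,\dots,3$, let $\Lambda_j$ be an oriented Legendrian link in the
interior of $N_j$. Suppose that Legendrian surgery on $\Lambda_j$ turns $N_j$
into $V_j$, as a smooth manifold relative to its boundary, and that
$$\sum_{U\subset\Lambda_j}\rot(U)\,\mu_U=(1-p_j+q_j)[C_j].$$
Then Legendrian surgery on $\Lambda_0\cup\dots\cup\Lambda_3$ gives
$(Y,\xi_{can})$, up to isomorphism.
\end{Cor}

\begin{proof}
The surgered structure and $\xi$ are both tight, and they agree near $M$. By
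\eqref{euler} they have the same relative Euler class on each $V_j$. Apply
Theorem~\ref{torus} to each $V_j$.
\end{proof}

\section{The gap between Milnor and support invariants}

For $n\ge3$, let
$$Y_n=Y\Bigl(-2;\ \frac1n,\ 1-\frac1{n+1},\ 1-\frac1{2n}\Bigr).$$
Here $2-r_1-r_2-r_3=\frac1{2n}-\frac1{n(n+1)}$, so that
\begin{equation}\label{slack}
0<2-r_1-r_2-r_3<\frac1{2n}.
\end{equation}
In particular \eqref{hyp} holds, and $Y_n$ is a singularity link.

\begin{Prop}\label{upper}
There are constants $g_0$ and $\nu_0$, independent of $n$, such that
$\sg(\xi_{can})\le g_0$ and $\sn(\xi_{can})\le\nu_0+n-2$ on $Y_n$.
\end{Prop}

\begin{proof}
Let $\Lambda_0=L_0$, and let $\Lambda_1$ be $L_1$ with $n-2$ negative zigzags,
so that $\tb(\Lambda_1)=1-n$ and $\rot(\Lambda_1)=2-n$. Let $\Lambda_2$ consist
of $n$ Legendrian push-offs of $L_2$, and $\Lambda_3$ of $2n-1$ push-offs of
$L_3$. (These are the rolled-up legs of \cite{eo1}.) Legendrian surgery on $s$
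push-offs of $L_j$ is smooth $(-1-\frac1s)$-surgery on $L_j$, and every push-off
has rotation number $0$. We have $(p_1,q_1)=(n,1)$, and $p_j-q_j=1$ for
$j\neq1$. So Corollary~\ref{recognize} applies to these links.

By (a), we can fix an open book supporting $\xi_{st}$ with
$L_0\cup\dots\cup L_3$ on a page. Let this page have genus $g_0$ and Euler
characteristic $-\nu_0$. By (b), the zigzags of $\Lambda_1$ leave the genus
unchanged and raise $-\chi$ by $n-2$. The push-offs lie on nearby pages, and by
(c) the surgeries do not change the page.
\end{proof}

The next proof uses the classical description of a Milnor fibre by cyclic covers
of the exceptional curves \cite{ac}, but only over the central curve.

\begin{Prop}\label{lower}
On $Y_n$ we have $\Mg(\xi_{can})\ge n-1$ and $\Mn(\xi_{can})\ge2n-3$.
\end{Prop}

\begin{proof}
Let $f$ define a Milnor open book on any normal singularity with link $Y_n$. The
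page is diffeomorphic to the Milnor fibre $f^{-1}(\delta)$, for small $\delta>0$
(see \cite{css}). The link determines the graph of the minimal good resolution
\cite{ne}, so this graph is the star-shaped tree of $Y_n$. Its central curve $E$
is a sphere with $E^2=-2$. Its legs are a single $(-n)$-curve and two chains of
$(-2)$-curves, of lengths $n$ and $2n-1$.

Pull $f$ back to the resolution, and let $m\geq1$ be its order of vanishing
along $E$. The leading term of $f$ along $E$ is a nonzero section $\sigma$ of
the $m$-th power of the conormal bundle, so it has $2m$ zeros counted with
multiplicity. For each zero $P$ put $t_P=\operatorname{ord}_P(\sigma)/m$, and
let $h_P$ be the denominator of $t_P$ in lowest terms. Then $\sum_P t_P=2$.
Write $t_j$ and $h_j$ for these numbers at the point where the $j$-th leg meets
$E$.

Let $m_1,\dots,m_s$ be the orders of $f$ along the curves of the $j$-th leg,
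starting next to $E$, so that $t_j\ge m_1/m$. The divisor of $f$ is effective
and has intersection number $0$ with every exceptional curve. On the first leg
this gives $m\le nm_1$. On the other two it shows that the sequence
$m,m_1,\dots,m_s,0$ is concave, whence $m_1\ge\frac{s}{s+1}m$. In all three
cases $t_j\ge r_j$. By \eqref{slack} it follows that $t_j<r_j+\frac1{2n}$, and
therefore
$$0<t_1<\frac3{2n},\qquad 0<1-t_2<\frac1n,\qquad 0<1-t_3\le\frac1{2n}.$$
A positive fraction with denominator $h$ is at least $1/h$. Hence
\begin{equation}\label{denominators}
\frac1{h_1}+\frac1{h_2}+\frac1{h_3}<\frac3n\qquad\text{and}\qquad h_3\ge2n .
\end{equation}

Let $S$ be $E$ with small open discs about the zeros of $\sigma$ removed. In a
tubular neighbourhood of $S$ with normal coordinate $u$, we have
$f=\sigma u^m+O(|u|^{m+1})$. Rescaling $u$ by $\delta^{1/m}$ shows that, for
small $\delta$, the Milnor fibre contains a copy of the cyclic cover
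$\{\sigma u^m=1\}$ of $S$. The monodromy of this cover around $P$ has order
$h_P$. So each component has degree $H=\operatorname{lcm}_P(h_P)\ge2n$, and has
$H/h_P$ boundary circles over the circle around $P$. By the Riemann--Hurwitz
formula and \eqref{denominators}, its genus $g$ satisfies
$$2g-2=H\Bigl(-2+\sum_P\Bigl(1-\frac1{h_P}\Bigr)\Bigr)
\ge H\Bigl(1-\frac1{h_1}-\frac1{h_2}-\frac1{h_3}\Bigr)>2n-6 .$$
Thus the page has genus at least $n-1$. Since its boundary is nonempty, it has
$-\chi\ge2n-3$.
\end{proof}

\begin{Thm}\label{gap}
Given $k\geq1$, some Milnor fillable contact $3$-manifold satisfies both
$\Mg(\xi_{can})-\sg(\xi_{can})\ge k$ and $\Mn(\xi_{can})-\sn(\xi_{can})\ge k$.
In fact $(Y_n,\xi_{can})$ does so for all large $n$.
\end{Thm}

\begin{proof}
By Propositions~\ref{upper} and~\ref{lower}, the two differences are at least
$n-1-g_0$ and $n-1-\nu_0$.
\end{proof}

\section{The surgery diagram of the canonical contact structure}

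A star-shaped tree with all weights at most $-2$ gives Legendrian surgery
diagrams as follows. The central vertex is represented by an unknot with
$\tb=-1$, and every other vertex by a standard meridian of the preceding unknot.
Then $-a-2$ zigzags are added to each unknot of weight $a$. To say that all the
zigzags are \emph{on one side} means that the unknots can be oriented so that
adjacent ones have linking number $+1$ and an unknot of weight $a$ has
$\rot=a+2$.

\begin{Thm}\label{diagram}
Suppose that $Y=Y(e_0;r_1,r_2,r_3)$ is the link of a rational surface
singularity, or more generally that \eqref{hyp} holds. Then Legendrian surgery
on the diagram of the plumbing tree with all zigzags on one side gives
$(Y,\xi_{can})$, up to isomorphism.
\end{Thm}

\begin{proof}
We first check that rationality implies \eqref{hyp}. If $Y$ is a singularity
link, then $e_0+r_1+r_2+r_3<0$ and the tree is the minimal good resolution graph
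\cite{ne}. In particular $e_0\le-1$. Let $E$ be the central curve and
$E_1,E_2,E_3$ its neighbours. If $e_0=-1$, then the cycle $2E+E_1+E_2+E_3$ has
arithmetic genus $1$ by the adjunction formula. On a resolution of a rational
singularity, however, every positive cycle has arithmetic genus at most $0$
\cite{ar}.

By Lemma~\ref{fibres}, we may assume that, before zigzags are added, the central
unknot is $L_0$ and its neighbours are fibres $L_1,L_2,L_3$. A reflection of
$\bfr^2$, applied to both $x$ and $y$, is a contactomorphism of $S^3$ which
permutes the fibres and reverses their orientations and that of $L_0$. So we may
also assume that the orientations are those of Section~\ref{elements}. We add
the remaining meridians and the zigzags inside the $N_j$. The diagram is then a
union of chains $\Lambda_j\subset N_j$, where $\Lambda_0$ has just one
component. By slam-dunks, surgery on $\Lambda_j$ turns $N_j$ into $V_j$.

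Fix $j$. Let the components of $\Lambda_j$ have weights $a_1,\dots,a_s$ and
meridians $\mu_1,\dots,\mu_s$, the first component being the stabilization of
$L_j$. Define integers $c_l$ by
$$c_{s+1}=0,\qquad c_s=1,\qquad c_{l-1}+a_lc_l+c_{l+1}=0\quad(1\le l\le s).$$
Since $[a_1,\dots,a_s]=-p_j/q_j$, we have $c_0=p_j$ and $c_1=q_j$. The surgery
relations of the components $2,\dots,s$ give $\mu_l=c_l\mu_s$ in
$H_1(V_j)\cong\bfz$. As $\mu_1=q_j[C_j]$, it follows that $\mu_l=c_l[C_j]$.
Finally,
$$\sum_{l=1}^s(a_l+2)c_l
=\sum_{l=1}^s\bigl((c_l-c_{l+1})-(c_{l-1}-c_l)\bigr)=1-p_j+q_j .$$
The theorem now follows from Corollary~\ref{recognize}.
\end{proof}

\section{Final remarks}

1) Like the examples in \cite{bo}, the manifolds $Y_n$ are links of rational
singularities. By \cite{pi}, this amounts to the inequality
$2m-\sum_j\lceil mr_j\rceil\ge-1$ for all $m\ge1$. If $ln<m\le(l+1)n$, the
left-hand side is
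$$\Bigl\lfloor\frac m{n+1}\Bigr\rfloor+\Bigl\lfloor\frac m{2n}\Bigr\rfloor-(l+1)
\ \ge\ \Bigl\lceil\frac l2\Bigr\rceil+\Bigl\lfloor\frac l2\Bigr\rfloor-(l+1)=-1 .$$

2) If rationality is not required, one can take $r_3=1-1/n^2$ instead. The
bounds of Proposition~\ref{upper} are unchanged. The proof of
Proposition~\ref{lower} now gives $h_3\ge n^2$, and hence
$\Mn(\xi_{can})>n^2-3n$. So the Milnor norm is not bounded by any linear
function of the support norm.

3) The values of $g_0$ and $\nu_0$ play no role in Theorem~\ref{gap}, and we
have not computed them. For the examples in \cite{bo}, explicit pages of genus
one are obtained there from the construction of \cite{eo1}.

\end{document}
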